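\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Cld}{\mathsf{Cld}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Strict fans and the Ascoli property of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ascoli space, $k_\IR$-space, $\kappa$-Fr\'echet--Urysohn space, fan, function space, topological group, Aronszajn tree, Erd\H os space}
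\subjclass[2020]{54C35, 54D50, 54G20, 22A05}

\begin{abstract}
We prove that for every Tychonoff space $X$ the function space $C_k(X)$ is Ascoli if and only if it contains no strict $\Cld$-fan. Banakh obtained this for $\mu$-complete $\bar\aleph_k$-$k_\IR$-spaces, showing that in this class an Ascoli space $C_k(X)$ is homeomorphic to a power of the real line. We extend the latter result to all $\aleph_k$-$k_\IR$-spaces. On the other hand, we construct in ZFC a locally compact space whose function space is Ascoli but neither $k_\IR$ nor $\kappa$-Fr\'echet--Urysohn, and a Lindel\"of space whose function space is $k_\IR$ but not $\kappa$-Fr\'echet--Urysohn. Finally, we find a non-Ascoli $\aleph_0$-space without $\Cld$-fans, which solves two problems of Banakh.
\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper we ask whether fans are the only obstruction to the Ascoli property, and show that the answer is affirmative for function spaces and negative in general. All spaces are Tychonoff, and $C_k(X)$ is the space of continuous real-valued functions on $X$ with the compact-open topology. A space $Y$ is
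\begin{itemize}
\item {\em Ascoli} \cite{BG} if all compact subsets of $C_k(Y)$ are equicontinuous;
\item a {\em $k_\IR$-space} if every function $Y\to\IR$ that is {\em $k$-continuous} (continuous on compact sets) is continuous;
\item {\em $\kappa$-Fr\'echet--Urysohn} if every point in the closure of an open set $U\subset Y$ is the limit of a sequence in $U$;
\item {\em $\mu$-complete} if every closed subset on which all continuous functions $Y\to\IR$ are bounded is compact.
\end{itemize}
The following notions are due to Banakh \cite{Ban}.

\begin{definition}
A family $(F_i)_{i\in I}$ of subsets of $Y$ is {\em compact-finite} if every compact set meets $F_i$ for only finitely many $i$. It is {\em strongly compact-finite} if the $F_i$ have open neighborhoods forming a compact-finite family. It is {\em strictly compact-finite} if these neighborhoods can be taken of the form $\{u_i>0\}$, where $u_i:Y\to[0,1]$ is continuous and equals $1$ on $F_i$.

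A ({\em strong, strict}) {\em fan} is a (strongly, strictly) compact-finite family that is not locally finite. We speak of {\em $\Cld$-fans} and {\em $\Fin$-fans} when the $F_i$ are closed and finite, respectively, and add the superscript $\w$ when $I$ is countable.
\end{definition}

Strong $\Fin$-fans are strict $\Cld$-fans, and an Ascoli space has no strict $\Cld$-fans \cite[\S3.3]{Ban}. The main results of \cite{Ban} reverse this implication for various constructions over generalized metric spaces.

To state the result for function spaces, recall that a family $\N$ is a {\em $k$-network} in $X$ if, whenever a compact set $K$ lies in an open set $U$, some finite union of members of $\N$ lies between $K$ and $U$. The family $\N$ is {\em compact-countable} if every compact set meets only countably many of its members. Spaces with a compact-countable $k$-network (consisting of closed sets) are called {\em $\aleph_k$-spaces} ({\em $\bar\aleph_k$-spaces}).

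Generalizing a theorem of Gabriyelyan, K\c akol and Plebanek \cite{GKP}, Banakh proved in \cite[\S5.2]{Ban} that for a $\mu$-complete $\bar\aleph_k$-$k_\IR$-space $X$ the following are equivalent: $C_k(X)$ is a $k_\IR$-space; it is Ascoli; it has no strong $\Fin^\w$-fan; it is homeomorphic to a power of $\IR$; $X$ is a topological sum of cosmic $k_\w$-spaces. Our principal result is that fans detect the Ascoli property of $C_k(X)$ with no hypothesis on $X$.

\begin{theorem}\label{t:main}
For every space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $C_k(X)$ is Ascoli.
\item $C_k(X)$ contains no strict $\Cld$-fan.
\item Every precompact subset of $C_k(C_k(X))$ is equicontinuous.
\end{enumerate}
\end{theorem}

Strong $\Fin$-fans, even uncountable ones, do not suffice here (Example~\ref{e:plank}). Theorem~\ref{t:main} is a special case of Theorem~\ref{t:group} on topological groups. For other characterizations of Ascoli spaces, see \cite{GR}.

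Gabriyelyan, Greb\'\i k, K\c akol and Zdomskyy showed that a paracompact space $X$ of point-countable type with Ascoli $C_k(X)$ is locally compact \cite{GGKZ1}, and that $C_k(\alpha)$ is not Ascoli for ordinals $\alpha$ of uncountable cofinality \cite{GGKZ2}. The next theorem contains both facts. It also shows that the $\mu$-completeness assumed by Banakh is a consequence of the Ascoli property.

\begin{theorem}\label{t:nec}
Assume that $C_k(X)$ is Ascoli. If $X$ is a $k_\IR$-space, then $X$ is $\mu$-complete. If $X$ is of point-countable type, then $X$ is locally compact.
\end{theorem}

For the topology of pointwise convergence the situation is completely understood: $C_p(X)$ is Ascoli iff it has no strict $\Cld^\w$-fan iff it is $\kappa$-Fr\'echet--Urysohn \cite{GGKZ1,G19,G20}. For $C_k(X)$ we prove this in a class containing all $\aleph_k$-spaces and all submetrizable spaces. A family of non-empty sets is {\em moving off} if every compact set misses one of its members (and hence infinitely many of them).

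\begin{theorem}\label{t:kFU}
If $X$ admits a continuous injective map into an $\aleph_k$-space, then the following conditions are equivalent:
\begin{enumerate}
\item $C_k(X)$ is $\kappa$-Fr\'echet--Urysohn.
\item $C_k(X)$ is Ascoli.
\item $C_k(X)$ contains no strict $\Cld^\w$-fan.
\item Every moving off family of compact sets in $X$ has an infinite strongly compact-finite subfamily.
\end{enumerate}
\end{theorem}

The structural part of Banakh's theorem extends as follows.

\begin{theorem}\label{t:structure}
For an $\aleph_k$-$k_\IR$-space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $C_k(X)$ is a $k_\IR$-space.
\item $C_k(X)$ is Ascoli.
\item $X$ is $\mu$-complete and $C_k(X)$ contains no strong $\Fin^\w$-fan.
\item $X$ has a compact-countable $k$-network of sets with compact closures.
\item $C_k(X)$ is homeomorphic to a power of $\IR$.
\end{enumerate}
\end{theorem}

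Such a space need not be a topological sum of $k_\w$-spaces, as the sequential fan with $\w_1$ spines shows.

These results and the case of $C_p(X)$ suggest that an Ascoli space $C_k(X)$ is always $\kappa$-Fr\'echet--Urysohn. This turns out to be false in ZFC, even when $C_k(X)$ is a $k_\IR$-space.

\begin{theorem}\label{t:tree}
There are zero-dimensional spaces $X$ and $X^+$ such that:
\begin{enumerate}
\item $X$ is locally compact and $\mu$-complete, and $C_k(X)$ is Ascoli but is not a $k_\IR$-space;
\item $X^+$ is Lindel\"of and $C_k(X^+)$ is a $k_\IR$-space;
\item $C_k(X)$ and $C_k(X^+)$ are neither $\kappa$-Fr\'echet--Urysohn nor Baire.
\end{enumerate}
\end{theorem}

So the network hypotheses in Theorems~\ref{t:kFU} and \ref{t:structure} cannot be dropped.

Finally, Theorem~\ref{t:main} does not extend from function spaces to arbitrary spaces. In \cite[\S3.5]{Ban} Banakh asked whether a space without $\Cld$-fans is a $k$-space, and whether a space without strict $\Cld$-fans is Ascoli. One example answers both questions. Recall that an {\em $\aleph_0$-space} is a space with a countable $k$-network.

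\begin{theorem}\label{t:erdos}
There is a zero-dimensional $\aleph_0$-space that contains no $\Cld$-fan and is not Ascoli.
\end{theorem}

\section{Notation and known tools}

We write $\|f\|_K=\sup_{x\in K}|f(x)|$ and $a^+=\max\{a,0\}$, and denote by $1_A$ the characteristic function of $A$. A sequence of sets {\em converges} to a point or a set if each neighborhood of the latter contains almost all of them. A subset of a topological group is {\em precompact} if it is covered by finitely many left translates of any neighborhood of the unit. Thus $Z\subset C_k(Y)$ is precompact iff it is totally bounded in each seminorm $\|\cdot\|_K$ with $K$ compact. We use the following known facts.

\begin{itemize}
\item[(F1)] $k_\IR$-spaces \cite{Nob69} and $\kappa$-Fr\'echet--Urysohn spaces \cite[2.5]{G19} are Ascoli. All powers of $\IR$ are $k_\IR$-spaces \cite{Nob70}.
\item[(F2)] A space is Ascoli if each of its points lies in a dense Ascoli subspace \cite[5.10]{BG}. So a topological group with a dense Ascoli subgroup is Ascoli.
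\item[(F3)] Conditions (1) and (4) of Theorem~\ref{t:kFU} are equivalent for every space $X$ (Sakai \cite{Sak}; see also \cite{KKM}).
\item[(F4)] A continuous linear surjection between Fr\'echet spaces has a continuous right inverse (Bartle--Graves, Michael). A separable Fr\'echet space is homeomorphic to $\IR^n$ for some $n\le\w$ (Anderson--Kadec). See \cite[Ch.~II, VI]{BP}.
\end{itemize}

\section{Strict $\Cld$-fans in topological groups}

We shall say that a space $Y$ has property $(*)$ if $\bigcap_{n\in\w}\overline U_n=\emptyset$ for every decreasing compact-finite sequence $(U_n)_{n\in\w}$ of cozero sets in $Y$.

\begin{proposition}\label{p:sup}
If a space $Y$ has property $(*)$ and contains no strict $\Cld$-fan, then every precompact subset of $C_k(Y)$ is equicontinuous.
\end{proposition}

\begin{proof}
We first show, by induction on $|Z|$, that the pointwise supremum $g$ of any precompact set $Z\subset C_k(Y)$ of non-negative functions is continuous (with $\sup\emptyset=0$). This is clear for finite $Z$. Let $Z=\{f_\alpha\}_{\alpha<\lambda}$, where $\lambda=|Z|$ is infinite.

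By the inductive assumption, the functions $g_\alpha=\sup_{\beta<\alpha}f_\beta$ and $d_\alpha=g_{\alpha+1}-g_\alpha=(f_\alpha-g_\alpha)^+$ are continuous for $\alpha<\lambda$. Transfinite induction gives $g_\alpha=\sum_{\beta<\alpha}d_\beta$, and hence $g=\sum_{\alpha<\lambda}d_\alpha$.

If a compact set $K$ meets $\{d_\alpha>\e\}$, where $\e>0$, then $\|f_\alpha-f_\beta\|_K>\e$ for all $\beta<\alpha$. As $Z$ is precompact, this happens for only finitely many $\alpha$. Therefore, for each $n\ge1$ the family of closed sets $(\{d_\alpha\ge\frac1n\})_{\alpha<\lambda}$ is strictly compact-finite, and hence locally finite. So the functions
$$s_n=\sum_{\alpha<\lambda}\big(d_\alpha-\tfrac1n\big)^+$$
are continuous. They increase pointwise to $g$.

On a compact set, $g$ is a uniform limit of maxima of finite subsets of $Z$. Thus $g$ is $k$-continuous, and by Dini's Theorem $s_n\to g$ uniformly on compact sets. Given $\e>0$, it follows that the cozero sets
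$$U_n=\{g-s_n>\e\}=\bigcup_{m>n}\{s_m-s_n>\e\}$$
form a decreasing compact-finite sequence. By $(*)$, every point has a neighborhood on which $0\le g-s_n\le\e$ for some $n$. As $\e$ is arbitrary, $g$ is continuous.

Now let $Z\subset C_k(Y)$ be any precompact set and $y\in Y$. The set $\{|f-f(y)|:f\in Z\}$ is precompact. Its supremum is continuous and vanishes at $y$, which means that $Z$ is equicontinuous at $y$.
\end{proof}

The construction in the next proof adapts the multiplication of a cofan by a fan used in \cite[\S4.5]{Ban}.

\begin{theorem}\label{t:group}
Assume that some sequence $(D_n)_{n\in\w}$ of non-precompact subsets of a topological group $G$ converges to the unit $e$. Then the following conditions are equivalent:
\begin{enumerate}
\item $G$ is Ascoli.
\item $G$ contains no strict $\Cld$-fan.
\item Every precompact subset of $C_k(G)$ is equicontinuous.
\end{enumerate}
\end{theorem}

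\begin{proof}
Only $(2)\Ra(3)$ needs a proof. By Proposition~\ref{p:sup}, it suffices to construct a strict $\Cld$-fan when $(*)$ fails. After a translation, we then have a decreasing compact-finite sequence $(U_n)$ of cozero sets with $e\in\bigcap_n\overline U_n$.

For each $n$ choose a symmetric cozero neighborhood $V_n$ of $e$ such that finitely many left translates of $V_n^4$ do not cover $D_n$. Choose points $a_{n,m}\in D_n\setminus\bigcup_{j<m}a_{n,j}V_n^4$ for $m\in\w$. Every set $xV_n$ meets at most one of the sets $a_{n,m}V_n$, so the family $(a_{n,m}V_n)_{m\in\w}$ is discrete. Write $W_n=U_n\cap V_n$ as $\{u_n>0\}$ for a continuous $u_n:G\to[0,1]$, and consider the closed sets
$$F_{n,m}=a_{n,m}\cdot\{u_n\ge2^{-m}\}.$$

To see that $(F_{n,m})_{n,m\in\w}$ is strictly compact-finite, we check that $(a_{n,m}W_n)_{n,m\in\w}$ is compact-finite. Let $K\subset G$ be compact. The sets $M_n=\{m:K\cap a_{n,m}W_n\ne\emptyset\}$ are finite, so $L=\{e\}\cup\{a_{n,m}:n\in\w,\ m\in M_n\}$ is compact. If $M_n\ne\emptyset$, then the compact set $L^{-1}K$ meets $U_n$. Hence almost all $M_n$ are empty.

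Given a neighborhood $O$ of $e$, find a neighborhood $V$ of $e$ with $VV\subset O$, and a number $n$ with $D_n\subset V$. Since $e\in\overline W_n$, there is $x\in V\cap W_n$. Then $a_{n,m}x\in F_{n,m}\cap O$ for all large $m$. So the family is not locally finite at $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For finite $X$ all three conditions hold. For infinite $X$ we apply Theorem~\ref{t:group}. If $X$ has an infinite compact subset $K$, put $D_n=\{f\in C_k(X):|f|\le2^{-n}\}$. The restrictions of these functions to $K$ fill a ball in an infinite-dimensional Banach space, so $D_n$ is not precompact. If all compact subsets of $X$ are finite, take non-zero functions $h_n\in C_k(X)$ with pairwise disjoint cozero sets, and put $D_n=\IR h_n$.
\end{proof}

\section{Constructing fans in function spaces}

The idea of the first lemma was used for $C_p(X)$ in \cite{GGKZ1}. For related arguments concerning $C_k(X)$, see \cite[\S5]{G20} and \cite{KKM}.

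\begin{lemma}\label{l:moving}
Let $(K_i)_{i\in\w}$ be a moving off family of compact sets in $X$ with no infinite strongly compact-finite subfamily. Then $C_k(X)$ contains a strict $\Cld^\w$-fan. If the $K_i$ have open neighborhoods $W_i$ forming a moving off family, then $C_k(X)$ contains a strong $\Fin^\w$-fan.
\end{lemma}

\begin{proof}
The open sets $U_i=\{f:\min f(K_i)>i\}$ form a compact-finite family in $C_k(X)$. Indeed, suppose that a compact set contains functions $f_i\in U_i$ for infinitely many $i$. These functions are uniformly bounded on each compact subset of $X$, so the neighborhoods $\{f_i>i\}$ of the corresponding sets $K_i$ form a compact-finite family, a contradiction.

Hence the closed sets $F_i=\{f:\min f(K_i)\ge i+1\}$ form a strictly compact-finite family. It is not locally finite at zero, since for any compact set $L$ missing $K_i$ some $f\in F_i$ vanishes on $L$. For the last statement take the singletons $\{f_i\}$, where $f_i\in F_i$ vanishes outside $W_i$.
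\end{proof}

\begin{lemma}\label{l:points}
If $C_k(X)$ contains no strict $\Cld$-fan, then every set $A\subset X$ with non-compact closure contains a sequence $(y_j)_{j\in\w}$ such that the family $(\{y_j\})_{j\in\w}$ is strongly compact-finite.
\end{lemma}

\begin{proof}
As long as the set $L_\alpha=\overline{\{x_\beta:\beta<\alpha\}}$ is compact, choose $x_\alpha\in A\setminus L_\alpha$. This recursion stops at an ordinal $\theta$ for which $L_\theta$ is not compact. So each compact set omits infinitely many points $x_\alpha$. For $\alpha<\theta$ consider the continuous function
$$q_\alpha:C_k(X)\to\IR,\qquad q_\alpha(f)=\max\big(\{5-f(x_\alpha)\}\cup f(L_\alpha)\big).$$
If a compact set $L$ omits $x_\alpha$, then some $f\in\{q_\alpha\le0\}$ vanishes on $L$. Thus the family $(\{q_\alpha\le0\})_{\alpha<\theta}$ is not locally finite at zero, and consequently $(\{q_\alpha<1\})_{\alpha<\theta}$ is not compact-finite.

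We obtain ordinals $\alpha_0<\alpha_1<\cdots$ and functions $f_j$, lying in one compact subset of $C_k(X)$, such that the points $y_j=x_{\alpha_j}$ satisfy $f_j(y_j)>4$ and $f_j(y_i)<1$ for $i<j$. By Ramsey's Theorem we may assume that one of two cases holds.

1. $f_i(y_j)<3$ for all $i<j$. Put $W_j=\{f_j>4\}\cap\bigcap_{i<j}\{f_i<3\}$. If a compact set $K$ meets $W_j$, then $\|f_j-f_i\|_K>1$ for all $i<j$. This can happen for only finitely many $j$.

2. $f_i(y_j)\ge3$ for all $i<j$. Let $f$ be a cluster point of $(f_i)$, and note that $f(y_j)\le1$ for all $j$. Put $W_j=\{f<\frac32\}\cap\bigcap_{i<j}\{f_i>\frac52\}$. If a compact set $K$ met infinitely many $W_j$, we would have $\|f_i-f\|_K>1$ for all $i$, which is impossible.

In both cases $(W_j)$ is a compact-finite family of neighborhoods of the points $y_j$.
\end{proof}

The doubletons in the next proof come from an argument of Gruenhage and Ma \cite{GM}.

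\begin{lemma}\label{l:cofan}
Assume that $C_k(X)$ is Ascoli, or that $X$ is $\mu$-complete and $C_k(X)$ contains no strong $\Fin^\w$-fan. If a sequence $(B_n)_{n\in\w}$ of subsets of $X$ converges to a compact set $K$, then some $B_n$ has compact closure.
\end{lemma}

\begin{proof}
Otherwise each $B_n$ contains points $x_{n,m}$, $m\in\w$, with open neighborhoods $W_{n,m}$ such that $(W_{n,m})_{m\in\w}$ is compact-finite. In the first case this follows from Lemma~\ref{l:points}. In the second case put $W_{n,m}=\{|f|>m\}$ for a function $f\in C_k(X)$ unbounded on $B_n$.

The neighborhoods $W_{0,n}\cup W_{n,m}$ of the sets $K_{n,m}=\{x_{0,n},x_{n,m}\}$ form a moving off family: given a compact set, choose first $n$ and then $m$. No infinite subfamily of $(K_{n,m})$ is compact-finite. Indeed, either infinitely many of its members share a point $x_{0,n}$, or it contains sets $K_{n_j,m_j}$ with $n_j\to\infty$, and these meet the compact set $K\cup\{x_{n_j,m_j}\}_{j\in\w}$. By Lemma~\ref{l:moving}, $C_k(X)$ contains a strong $\Fin^\w$-fan, which is impossible in both cases.
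\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Let $X$ be a $k_\IR$-space and $A\subset X$ be closed and non-compact. Lemma~\ref{l:points} yields points $y_j\in A$ and continuous functions $u_j\ge0$ such that $u_j(y_j)=j$ and the family $(\{u_j>0\})_{j\in\w}$ is compact-finite. The function $\sum_ju_j$ is $k$-continuous, hence continuous, and it is unbounded on $A$.

If $X$ is of point-countable type, then each point lies in a compact set with a countable decreasing base of neighborhoods. By Lemma~\ref{l:cofan}, one of them has compact closure.
\end{proof}

\section{Function spaces over $\aleph_k$-spaces}

\begin{lemma}\label{l:countable}
If $X$ admits a continuous injective map into an $\aleph_k$-space, then every moving off family $\mathcal K$ of compact sets in $X$ has a countable moving off subfamily.
\end{lemma}

\begin{proof}
Otherwise, for $\alpha<\w_1$ we can recursively choose a compact set $L_\alpha$ meeting all $K_\beta$, $\beta<\alpha$, and a set $K_\alpha\in\mathcal K$ missing $L_\alpha$. Continuous injective maps preserve these relations, so we may assume that $X$ has a compact-countable $k$-network $\N$.

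Cover $L_\alpha$ by a finite family $\N_\alpha\subset\N$ of sets missing $K_\alpha$. For some uncountable $\Omega\subset\w_1$ the families $\N_\alpha$, $\alpha\in\Omega$, form a $\Delta$-system with a root $\mathcal R$. Fix $\beta\in\Omega$. Members of $\mathcal R$ miss $K_\beta$, so $K_\beta$ meets a member of $\N_\alpha\setminus\mathcal R$ for every $\alpha>\beta$ in $\Omega$. These members are pairwise distinct, contradicting the compact-countability of $\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kFU}]
The implications $(4)\Ra(1)\Ra(2)\Ra(3)$ hold for every $X$ by (F3), (F1) and \cite[\S3.3]{Ban}. The implication $(3)\Ra(4)$ follows from Lemmas~\ref{l:countable} and \ref{l:moving}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
The implications $(5)\Ra(1)\Ra(2)\Ra(3)$ follow from (F1) and Theorem~\ref{t:nec}.
\smallskip

$(3)\Ra(4)$ Take a compact-countable $k$-network $\N$. We may assume that it is closed under finite intersections. Given a non-empty compact subset $K$ of an open set $U$, list as $(\mathcal F_i)_{i\in\w}$ all finite covers of $K$ by members of $\N$ that meet $K$ and lie in $U$. The sets $B_n=\bigcap_{i\le n}\bigcup\mathcal F_i$ converge to $K$, so by Lemma~\ref{l:cofan} one of them has compact closure. It is a finite union of members of $\N$ and lies between $K$ and $U$. Thus the members of $\N$ with compact closures form a $k$-network.
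\smallskip

$(4)\Ra(5)$ Let $\N$ be as in (4). Call a family $\M\subset\N$ {\em saturated} if it contains every $N\in\N$ that meets $\overline M$ for some $M\in\M$. In this case $\bigcup\M=\bigcup_{M\in\M}\overline M$. Each member of $\N$ belongs to a countable saturated family, so $\N=\bigcup_{\alpha<\theta}\M_\alpha$ for some countable saturated families $\M_\alpha$. Put
$$Y_\alpha=\bigcup\M_\alpha,\qquad A_\alpha=Y_\alpha\cap\bigcup_{\beta<\alpha}Y_\beta.$$
A member of $\N$ that meets $Y_\beta$ belongs to $\M_\beta$. Covering a compact set $K\subset X$ by finitely many members of $\N$, we therefore see that:
\begin{itemize}
\item[(a)] $K\cap Y_\beta$ is a finite union of compact sets $K\cap\overline M$ with $M\in\M_\beta$;
\item[(b)] for $\alpha\le\theta$ the set $K\cap\bigcup_{\beta<\alpha}Y_\beta$ is a finite union of sets $K\cap Y_\beta$, $\beta<\alpha$.
\end{itemize}

Compact subsets of $X$ have countable networks and so are metrizable. By (a), the $k$-modification of $Y_\alpha$ is a Hausdorff $k_\w$-space, and hence is normal. By (a) and (b), $A_\alpha$ is closed in it. Let $C^k(Y)$ denote the space of $k$-continuous functions on $Y$ with the topology of uniform convergence on compact sets. Then $C^k(Y_\alpha)$ and $C^k(A_\alpha)$ are separable Fr\'echet spaces, and the restriction operator $C^k(Y_\alpha)\to C^k(A_\alpha)$ is surjective. Let $Z_\alpha$ be its kernel and $\sigma_\alpha$ a continuous right inverse, given by (F4). Consider the continuous map
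$$\Theta:C_k(X)\to\prod_{\alpha<\theta}Z_\alpha,\qquad\Theta(f)=\big(f|Y_\alpha-\sigma_\alpha(f|A_\alpha)\big)_{\alpha<\theta}.$$

Given $z=(z_\alpha)\in\prod_\alpha Z_\alpha$, recursively define pairwise compatible functions $f_\alpha\in C^k(Y_\alpha)$ by
$$f_\alpha=z_\alpha+\sigma_\alpha(p_\alpha),\quad\mbox{where}\quad p_\alpha=\Big(\bigcup_{\beta<\alpha}f_\beta\Big)\Big|A_\alpha.$$
By (b) and induction, $p_\alpha$ belongs to $C^k(A_\alpha)$, and both $p_\alpha$ and $f_\alpha$ depend continuously on $z$. By (b) again, $f=\bigcup_{\alpha<\theta}f_\alpha$ is $k$-continuous and depends continuously on $z$. Since $X$ is a $k_\IR$-space, $f\in C_k(X)$. The map $z\mapsto f$ is inverse to $\Theta$. Hence $\Theta$ is a homeomorphism, and (5) follows from (F4).
\end{proof}

\section{A function space over an Aronszajn tree}

In this section we prove Theorem~\ref{t:tree}.

\subsection{The spaces $X$ and $X^+$}
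Fix an Aronszajn tree $T$, that is, a tree of height $\w_1$ with countable levels $T_\alpha$ and no uncountable chains \cite{Kunen}. As usual, we may assume that $T$ has one root, that each node has extensions on all higher levels, and that nodes of limit height are determined by their predecessors. By $t|\alpha$ we denote the node of height $\alpha$ below $t$, and we put $S|\alpha=\{t|\alpha:t\in S\}$. Give $T$ the Hausdorff topology generated by the singleton of the root and the intervals $(s,t]$.

\begin{lemma}\label{l:heavy}
Let $A\subset\w_1$ be uncountable, and let $t_\alpha\in T$ have height $\ge\alpha$ for $\alpha\in A$. Then every sufficiently high level contains infinitely many nodes $s$ for which $\{\alpha\in A:s\le t_\alpha\}$ is uncountable.
\end{lemma}

\begin{proof}
Call such nodes heavy. The root is heavy, and a heavy node has heavy extensions on all higher levels, because the levels are countable. As there are no uncountable chains, each heavy node has two incomparable heavy extensions. So there is a countably infinite antichain of heavy nodes, and we can extend its members to any level above it.
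\end{proof}

Let $I$ be the set of non-limit countable ordinals. Fix pairwise distinct points $r_\beta\in2^\w$, $\beta\in I$, and consider the closed subspace
$$X^0=\{(t,r)\in T\times2^\w:\mbox{if $\hgt t\in I$, then $r=r_{\hgt t}$}\}$$
of $T\times2^\w$. For $\beta\in I$ the set $T_\beta\times\{r_\beta\}$ consists of isolated points of $X^0$. Add to it a new point $\infty_\beta$, and put
$$K_\beta=(T_\beta\times\{r_\beta\})\cup\{\infty_\beta\},\qquad X=X^0\cup\{\infty_\beta:\beta\in I\}.$$
We declare $X^0$ open in $X$, and take the cofinite subsets of $K_\beta$ containing $\infty_\beta$ as basic neighborhoods of $\infty_\beta$. For $t\in T$ let $B_t=\{(s,r)\in X^0:s\le t\}$. We abbreviate $B_S=\bigcup_{t\in S}B_t$ and $K_F=\bigcup_{\beta\in F}K_\beta$.

The set $B_t\cap K_\beta$ is a singleton if $\beta\le\hgt t$, and is empty otherwise. It follows that $X$ is Hausdorff. The sets $B_t$ and $K_\beta$ are compact, open, metrizable and zero-dimensional, so $X$ is locally compact and zero-dimensional. The map $\rho:X\to2^\w$ defined by $\rho(t,r)=r$ and $\rho(\infty_\beta)=r_\beta$ is continuous. For $\delta<\w_1$ the set
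$$X_\delta=B_{T_\delta}\cup K_{I\cap[0,\delta]}$$
of points of height $\le\delta$ is clopen and second countable.

Let $X^+=X\cup\{\infty\}$, where $X$ is open and the sets $X^+\setminus X_\delta$ form a base at $\infty$. This space is zero-dimensional and Lindel\"of.

\begin{lemma}\label{l:closed}
If $Y\subset X$ and $Y\cap X_\delta$ is compact for all $\delta<\w_1$, then $Y$ is compact.
\end{lemma}

\begin{proof}
Otherwise $Y$ contains uncountably many points of pairwise distinct heights. Either infinitely many of them are of the form $\infty_\beta$, or, by Lemma~\ref{l:heavy}, infinitely many of them lie over an antichain of $T$. In both cases we get a countably infinite subset of $Y$ with at most one point in each $B_t$ and each $K_\beta$. It is closed and discrete, and lies in some $X_\delta$. This is a contradiction.
\end{proof}

\subsection{A dense $k_\IR$-subspace of $C_k(X)$}
Let $E_\delta$ be the subspace of $C_k(X)$ consisting of functions vanishing outside $X_\delta$. It is isomorphic to $C_k(X_\delta)$ and hence metrizable. The union $E=\bigcup_{\delta<\w_1}E_\delta$ is a dense linear subspace of $C_k(X)$. We call a set $U\subset E$ {\em boundedly open} if $U\cap E_\delta$ is open in $E_\delta$ for every $\delta$.

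Let $\D\subset E$ be the set of locally constant rational-valued functions with compact support, and let $\D^0$ consist of those supported in $X^0$. Each set $\D\cap E_\delta$ is countable and dense in $E_\delta$. The following lemma is the main step of the construction.

\begin{lemma}\label{l:key}
Let $A\subset\w_1$ be uncountable. For $\alpha\in A$ let $U_\alpha\subset E$ be a non-empty boundedly open set, and let $v_\alpha\in\D$ vanish on $X_\alpha$. Then there are ordinals $\alpha_0<\alpha_1<\cdots$ in $A$, with supremum $\delta$, such that:
\begin{enumerate}
\item some sequence of functions $f_j\in U_{\alpha_j}\cap E_\delta$ converges in $E_\delta$;
\item $v_{\alpha_j}\in E_\delta$ for all $j$;
\item if all $v_\alpha$ belong to $\D^0$, then $v_{\alpha_j}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1.} Fix $\alpha\in A$ and a function $g_\alpha\in U_\alpha\cap\D$. Let $\gamma<\w_1$ be such that $g_\alpha\in E_\gamma$. Call a pair of finite sets $F\subset I$ and $\emptyset\ne S\subset T_\gamma$ {\em good at $\gamma$} if $U_\alpha$ contains every $f\in E_\gamma$ that agrees with $g_\alpha$ on $K_F\cup B_S$. Since $U_\alpha\cap E_\gamma$ is open in $E_\gamma$, some pair $(F^\gamma,S^\gamma)$ is good at $\gamma$. If $\delta\le\gamma$ and $g_\alpha\in E_\delta$, then $(F^\gamma\cap[0,\delta],S^\gamma|\delta)$ is good at $\delta$.

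Choose an uncountable set $\Gamma$ such that $(F^\gamma)_{\gamma\in\Gamma}$ is a $\Delta$-system with a root $F$. Choose $\xi_\alpha\ge\alpha$ with $F\subset[0,\xi_\alpha]$ and $g_\alpha,v_\alpha\in E_{\xi_\alpha}$. Shrinking $\Gamma$, we may assume that $\min\Gamma>\xi_\alpha$ and that $S^\gamma|\xi_\alpha$ is the same set $S$ for all $\gamma\in\Gamma$. For any $\delta\ge\xi_\alpha$ there is $\gamma>\delta$ in $\Gamma$ with $F^\gamma\cap[0,\delta]=F$, and then $(F,S^\gamma|\delta)$ is good at $\delta$.

As the points $r_\beta$ are distinct, there is a locally constant function $H_\alpha:2^\w\to\mathbb Q$ with $H_\alpha(r_\beta)=g_\alpha(\infty_\beta)$ for $\beta\in F$. On $K_F$ the functions $g_\alpha$ and $H_\alpha\circ\rho$ differ at only finitely many points, all lying in $X^0$. Enlarge $S$ to a finite set $S_\alpha\subset T_{\xi_\alpha}$ such that $B_{S_\alpha}$ contains these points, and also contains the support of $v_\alpha$ if $v_\alpha\in\D^0$. Extending the added nodes arbitrarily, we obtain:
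\begin{itemize}
\item[$(\dagger)$] For each $\delta\ge\xi_\alpha$ there is a finite set $S'\subset T_\delta$ with $S'|\xi_\alpha=S_\alpha$ such that
$$g_\alpha\cdot1_{B_{S'}}+(H_\alpha\circ\rho)\cdot1_{X_\delta\setminus B_{S'}}\in U_\alpha.$$
\end{itemize}

{\em Step 2.} Shrinking $A$, we may assume that $H_\alpha=H$ and $|S_\alpha|=m\ge1$ do not depend on $\alpha$. Write $S_\alpha=\{t^i_\alpha:i<m\}$. By induction on $n$ we choose countable ordinals $0=\eta_0<\eta_1<\cdots$ and, for $\sigma\in2^n$, uncountable sets $A_\sigma\subset A$ and ordinals $\alpha_\sigma\in A_\sigma$ such that:
\begin{itemize}
\item[(a)] $A_{\sigma0}\cup A_{\sigma1}\subset A_\sigma\subset(\eta_n,\w_1)$ and $\xi_{\alpha_\sigma}<\eta_{n+1}$;
\item[(b)] $g_\alpha|X_{\eta_n}$ and the nodes $t^i_\alpha|\eta_n$, $i<m$, do not depend on $\alpha\in A_\sigma$;
\item[(c)] for $i\equiv n\pmod m$ the values of $t^i_\alpha|\eta_{n+1}$ on $A_{\sigma0}$ and $A_{\sigma1}$ are different.
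\end{itemize}
Lemma~\ref{l:heavy} gives (c) for all $\sigma\in2^n$ once $\eta_{n+1}$ is large enough. Condition (b) is then achieved by shrinking the new sets, as its data take only countably many values.

Let $\delta=\sup_n\eta_n$ and $T_\delta=\{w_k\}_{k\in\w}$. By (c), there is $x\in2^\w$ such that
$$t^i_\alpha|\eta_{n+1}\ne w_k|\eta_{n+1}\quad\mbox{whenever $n=km+i$, $i<m$ and $\alpha\in A_{x|(n+1)}$}.$$
Put $\alpha_j=\alpha_{x|j}$. Then $\eta_j<\alpha_j\le\xi_{\alpha_j}<\eta_{j+1}$, which gives $\sup_j\alpha_j=\delta$ and (2). Let $S'_j\subset T_\delta$ and $f_j\in U_{\alpha_j}\cap E_\delta$ be the set and the function provided by $(\dagger)$ for $\alpha_j$ and $\delta$.

Fix $k\in\w$, put $n=(k+1)m$, and let $j\ge n$. By (b), the restriction $f_j|X_{\eta_n}$ does not depend on $j$. By the choice of $x$, we have $w_k|\eta_n\notin S_{\alpha_j}|\eta_n=S'_j|\eta_n$. So the set $B_{w_k}\setminus X_{\eta_n}$ misses $B_{S'_j}$, and $f_j=H\circ\rho$ on it. Thus all $f_j$, $j\ge n$, coincide on the open set $O_k=X_{\eta_n}\cup B_{w_k}$. Moreover, if $v_{\alpha_j}\in\D^0$, then its support lies in $B_{S'_j}\setminus X_{\eta_n}$ and hence misses $O_k$. Since the sets $O_k$ cover $X_\delta$, we obtain (1) and (3).
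\end{proof}

\begin{proposition}\label{p:E}
Every sequentially continuous function $\varphi:E\to\IR$ is continuous. In particular, $E$ is a $k_\IR$-space.
\end{proposition}

\begin{proof}
The function $\varphi$ is continuous on each metrizable space $E_\gamma$. Call $v\in E$ a {\em period} if $\varphi(f+v)=\varphi(f)$ for all $f\in E$.

Suppose that for every $\alpha<\w_1$ some $v_\alpha\in\D$ vanishes on $X_\alpha$ and is not a period. Then for some $\e>0$ uncountably many of the boundedly open sets
$$U_\alpha=\{f\in E:|\varphi(f+v_\alpha)-\varphi(f)|>\e\}$$
are non-empty. Lemma~\ref{l:key} yields ordinals $\alpha_j\nearrow\delta$, which can be taken above any prescribed countable ordinal, and a convergent sequence $(f_j)$ in $E_\delta$ such that
\begin{equation}\label{eq:jump}
|\varphi(f_j+v_{\alpha_j})-\varphi(f_j)|>\e\quad\mbox{for all $j$}.
\end{equation}
If all $v_\alpha$ belong to $\D^0$, then $v_{\alpha_j}\to0$, and \eqref{eq:jump} contradicts sequential continuity. Consequently, there is $\delta_0<\w_1$ such that every $v\in\D^0$ vanishing on $X_{\delta_0}$ is a period.

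In the general case we take $\alpha_0>\delta_0$. Let $T_\delta=\{w_k\}_{k\in\w}$ and $R_j=B_{w_0}\cup\dots\cup B_{w_j}$. The function $v_{\alpha_j}\cdot1_{R_j}\in\D^0$ is a period, so \eqref{eq:jump} remains true with $v_{\alpha_j}$ replaced by $v'_j=v_{\alpha_j}\cdot1_{X\setminus R_j}\in E_\delta$. But $v'_j$ vanishes on $X_{\alpha_j}\cup R_j$, and these open sets increase to $X_\delta$. Thus $v'_j\to0$, which is again a contradiction.

So for some $\delta_1<\w_1$ every $v\in\D$ vanishing on $X_{\delta_1}$ is a period. For any $f\in E$ the function $f\cdot1_{X\setminus X_{\delta_1}}$ is the limit of a sequence of such periods. Hence $\varphi(f)=\varphi(f\cdot1_{X_{\delta_1}})$. This represents $\varphi$ as the composition of a continuous projection $E\to E_{\delta_1}$ and the continuous function $\varphi|E_{\delta_1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:tree}}
(1) Let $Y\subset X$ be a closed set on which all functions from $C_k(X)$ are bounded. Since $X_\delta$ is clopen and metrizable, each set $Y\cap X_\delta$ is compact. By Lemma~\ref{l:closed}, $Y$ is compact, so $X$ is $\mu$-complete. By Proposition~\ref{p:E}, (F1) and (F2), the space $C_k(X)$ is Ascoli.

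As with $C_p(\w_1)$ in \cite{GGKZ2}, the $k_\IR$-property will fail because of a linear functional. Fix a condensation point $r^*\in2^\w$ of $\{r_\beta\}_{\beta\in I}$. Let $\mathfrak F$ be the filter on $I$ generated by the sets $\{\beta>\alpha:r_\beta\in O\}$, where $\alpha<\w_1$ and $O$ is a neighborhood of $r^*$. We claim that the limit
$$\ell(f)=\lim_{\mathfrak F}f(\infty_\beta)$$
exists uniformly on each compact set $Z\subset C_k(X)$.

As $Z$ is equicontinuous, the pseudometric $d(x,y)=\sup_{f\in Z}|f(x)-f(y)|$ is continuous on $X$. Fix $\e>0$. For each limit ordinal $\delta<\w_1$ choose $t_\delta\in T_\delta$, an ordinal $\gamma_\delta<\delta$ and a clopen neighborhood $O_\delta$ of $r^*$ such that the neighborhood
$$W_\delta=(B_{t_\delta}\setminus X_{\gamma_\delta})\cap\rho^{-1}(O_\delta)$$
of $(t_\delta,r^*)$ has $d$-diameter $<\e$. By Fodor's Lemma, $\gamma_\delta=\gamma$ and $O_\delta=O$ are constant on an uncountable set $A$. Fix $\beta_0\in I$ with $\beta_0>\gamma$ and $r_{\beta_0}\in O$. Shrinking $A$, we may assume that all $W_\delta$, $\delta\in A$, contain the same point $p$ of the countable set $K_{\beta_0}$.

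By Lemma~\ref{l:heavy}, for every large $\beta\in I$ with $r_\beta\in O$, infinitely many points of $K_\beta$ lie in $\bigcup_{\delta\in A}W_\delta$. Hence $d(\infty_\beta,p)\le\e$ for such $\beta$, which proves the claim. So $\ell$ is $k$-continuous. It is discontinuous, since it vanishes on the dense set $E$ while $\ell(1)=1$.
\smallskip

(2) Every continuous function on $X^+$ is constant near $\infty$. By Lemma~\ref{l:closed}, $K\cap X$ is compact for every compact set $K\subset X^+$. Therefore $f\mapsto\big(f(\infty),(f-f(\infty))|X\big)$ is a homeomorphism of $C_k(X^+)$ onto $\IR\times E$. A $k$-continuous function on $\IR\times E$ induces a $k$-continuous map $E\to C_k(\IR)$, which is continuous by Proposition~\ref{p:E}. As $\IR$ is locally compact, the function itself is continuous.
\smallskip

(3) In both $X$ and $X^+$ the family $(K_\beta)_{\beta\in I}$ is moving off, while any countably many of its members meet a single compact set $B_t$. By (F3), neither function space is $\kappa$-Fr\'echet--Urysohn. For the same two reasons, the open sets $\bigcup_{\beta\in I}\{f:\min f(K_\beta)>n\}$, $n\in\w$, are dense and have empty intersection. So neither function space is Baire.\qed

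\section{Two more counterexamples and open problems}

\begin{proof}[Proof of Theorem~\ref{t:erdos}]
Let $\mathfrak E=\ell_2\cap\mathbb Q^\w$ carry the norm topology. Erd\H os \cite{Er} proved that all non-empty clopen subsets of $\mathfrak E$ are unbounded in norm. Let $Y$ be the same set with the topology generated by the clopen subsets of $\mathfrak E$. Translations and coordinate functions are continuous on $Y$. Thus $Y$ is a zero-dimensional Hausdorff space with a countable network, in which closed balls are closed.
\smallskip

{\em The spaces $Y$ and $\mathfrak E$ have the same compact sets.} Compact subsets of $Y$ are metrizable, so it suffices to check that $x_k\to0$ in $Y$ implies $\|x_k\|\to0$. Suppose not. Since $x_k\to0$ coordinatewise, after passing to a subsequence we find an irrational $c>0$ and pairwise disjoint finite sets $J_k\subset\w$ such that $x_k$ belongs to
$$W_k=\Big\{y\in\mathfrak E:\sum_{i\in J_k}y(i)^2>c\Big\}.$$
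These sets are clopen and form a locally finite family in $\mathfrak E$. So $\bigcup_kW_k$ is clopen in $Y$. It contains all $x_k$ but not $0$, a contradiction. In particular, a countable base of $\mathfrak E$ is a $k$-network for $Y$.
\smallskip

{\em The space $Y$ contains no $\Cld$-fan.} A compact-finite family of non-empty closed subsets of $Y$ is locally finite in the separable metric space $\mathfrak E$, and hence countable. Write it as $(F_n)$. Choose closed balls $Q_k$, $k\in\w$, whose norm interiors cover $\mathfrak E$ and each of which meets only finitely many $F_n$.

In the zero-dimensional Lindel\"of space $Y$ disjoint closed sets are separated by clopen sets \cite[\S6.2]{En}. So there is a clopen set $C_n\supset F_n$ missing all $Q_k$ with $k\le n$ and $Q_k\cap F_n=\emptyset$. Each $Q_k$ meets only finitely many $C_n$, so $(C_n)$ is locally finite in $\mathfrak E$. For any $y\in Y$ the set $\bigcup\{C_n:y\notin C_n\}$ is therefore clopen in $\mathfrak E$. Its complement is a neighborhood of $y$ in $Y$ that meets only finitely many $F_n$.
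\smallskip

{\em The space $Y$ is not Ascoli.} Write any $a\in\ell_2$ as a sum $\sum_{k\ge0}a_k$ of finitely supported vectors with $\|a_k\|\le4^{-k}$ for $k\ge1$. For $k\ge1$ the closed set $\{y\in Y:|\langle a_k,y\rangle|\ge2^{-k}\}$ consists of vectors of norm $\ge2^k$. These sets form a compact-finite family, which is locally finite in $Y$ by the preceding step. So the series $\sum_k\langle a_k,\cdot\rangle$ converges locally uniformly, and $\langle a,\cdot\rangle$ is continuous on $Y$.

On the unit ball of $\ell_2$, weak convergence implies uniform convergence on norm compact sets. Hence $\{\langle a,\cdot\rangle:\|a\|\le1\}$ is a compact subset of $C_k(Y)$. It is not equicontinuous at $0$, because every neighborhood of $0$ in $Y$ is unbounded in norm.
\end{proof}

\begin{example}\label{e:plank}
There is a space $P$ such that $C_k(P)$ contains no strong $\Fin$-fan and is not Ascoli.
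\end{example}

\begin{proof}
Let $\Lambda=\w_1\cup\{\infty\}$, where the points of $\w_1$ are isolated and the neighborhoods of $\infty$ are co-countable. Put $P=(\Lambda\times(\w+1))\setminus\{(\infty,\w)\}$. A compact subset of $P$ is covered by finitely many columns $\{\alpha\}\times(\w+1)$, $\alpha<\w_1$, and finitely many points $(\infty,n)$. So the singletons $\{(\infty,n)\}$ form a moving off family. Any sequence of neighborhoods of these points meets a common column. By Lemma~\ref{l:moving}, $C_k(P)$ is not Ascoli.

Every $f\in C_k(P)$ is independent of the first coordinate from some $\delta<\w_1$ on. For fixed $\delta$ such functions form a closed metrizable subspace, so $C_k(P)$ has no $\Fin^\w$-fan.

It remains to see that an uncountable family of non-empty basic open sets in $C_k(P)$ is never compact-finite. We may assume that each of them prescribes sets from a fixed countable base of $C_k(\w+1)$ on finitely many columns, and rational intervals at finitely many points $(\infty,n)$. By the $\Delta$-system Lemma, some infinite sequence of them imposes the same conditions on a root set of columns and at the points $(\infty,n)$, and otherwise involves disjoint sets of columns. One continuous function satisfies all these conditions: on the unused columns take a common convergent sequence satisfying the conditions at the points $(\infty,n)$.
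\end{proof}

We leave two questions open. The first asks whether the assumption on $G$ in Theorem~\ref{t:group} is needed for the equivalence $(1)\Leftrightarrow(2)$.

\begin{problem}
Is every topological group without strict $\Cld$-fans Ascoli?
\end{problem}

The criterion in Theorem~\ref{t:main} is stated in terms of $C_k(X)$. By Theorem~\ref{t:tree}, condition (4) of Theorem~\ref{t:kFU} does not express it in general.

\begin{problem}
Describe, in terms of compact and open subsets of $X$, all spaces $X$ for which $C_k(X)$ is Ascoli.
\end{problem}

\end{document}
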